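\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{point}[prop]{}
\newtheorem{Def}[prop]{Definition}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\fc}{\operatorname{bar}}
\newcommand{\cnt}{\operatorname{count}}
\newcommand{\bx}{\operatorname{box}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}

\title{Counting multidimensional persistent features in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The feature counting invariant of a multidimensional persistence module is $1$-Lipschitz, but it is NP-hard to compute. For two parameters and the standard noise we construct an invariant that is $1$-Lipschitz, is computable in polynomial time, and agrees with the feature counting invariant up to a factor $1+\epsilon$ in value and $O(1/\epsilon)$ in scale. We also give a denoising algorithm with such a guarantee. For three or more parameters we show, under standard complexity assumptions, that no polynomial time algorithm achieves any constant factors in value and scale.
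\end{abstract}

\section{Introduction}
Our purpose is to decide for which numbers of parameters the persistent features of a module can be counted both stably and efficiently. Scolamiero, Chach\'olski, Lundman, Ramanujam and \"Oberg~\cite{noise} attach to a compact tame functor $F\colon\QQ^r\to\mathrm{Vect}_K$ its \emph{feature counting invariant}. The value $\fc(F)_t$ is the least rank of a functor at distance less than $t$ from $F$. Their main theorem~\cite[9.3]{noise} says that $F\mapsto\fc(F)$ is $1$-Lipschitz. For $r=1$ the invariant counts long bars. For $r\geq2$, G\"afvert and Chach\'olski~\cite{GC} proved that computing it is NP-hard. Whether it can be approximated was asked in~\cite[13.2]{noise}, and we know of no earlier result in either direction.

We answer this question for the standard noise. For $r=2$ and every $\epsilon>0$ we define, by an explicit formula, an invariant $\cnt^\epsilon$ that is computable in polynomial time and satisfies (Theorem~\ref{thm main})
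\begin{gather*}
d(\cnt^\epsilon(F),\cnt^\epsilon(G))\leq d(F,G),\\
\fc(F)_{(4+8/\epsilon)t}\leq\cnt^\epsilon(F)_t\leq(1+\epsilon)\fc(F)_t .
\end{gather*}
Thus the stability theorem survives, with the same constant, when $\fc$ is replaced by a computable approximation. One can also find the features. For every $\lambda>0$ we compute a subfunctor that differs from $F$ by noise of size at most $(1+\lambda)t$ and has rank at most $(1+2/\lambda)\fc(F)_t$ (Theorem~\ref{thm denoise}).

For $r\geq3$ nothing of this kind is possible. Whatever the constants $c$ and $C$, a number between $\fc(F)_{ct}$ and $C\fc(F)_t$ cannot be found in polynomial time (Theorem~\ref{thm three}). This assumes $\mathrm P\neq\mathrm{NP}$ over the rational numbers and $\mathrm{ZPP}\neq\mathrm{NP}$ over a finite field. Approximation within constant factors is therefore possible exactly when $r\leq2$.

One would like to remove the factor $1+\epsilon$ altogether, at a constant cost in scale. We achieve this for noise in the direction of a coordinate axis (Theorem~\ref{thm axis}), but not for the standard noise. There we only prove that the cost in scale must be at least $3/2$ (Theorem~\ref{thm two}).

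Several ideas come from elsewhere. Averaging over translated grids is the shifting technique of Hochbaum and Maass~\cite{HM} and of Baker~\cite{Baker}. Encoding rank minimisation in a persistence module goes back to~\cite{GC}. Stacking set cover instances in layers follows the hardness proof for asymmetric $k$-center by Chuzhoy et al.~\cite{AkC}. To make such layers resist linear combinations we use the subspace designs of Guruswami and Xing~\cite{GX}. Among related results, Bjerkevik, Botnan and Kerber~\cite{BBK} show that the interleaving distance is NP-hard to approximate within a factor below $3$. Br\"ustle, Oudot, Scoccola and Thomas~\cite{BOST} study a different two-parameter count, based on the fact that the cokernel of the diagonal shift lives on curves. A crude form of that fact is used in Section~\ref{sec denoise}.

\medskip
\paragraph{\em Organisation of the Paper.}
Section~\ref{sec not} fixes conventions. Section~\ref{sec count} constructs $\cnt^\epsilon$, and Section~\ref{sec denoise} contains the two denoising algorithms. The lower bounds for two and for three parameters are in Sections~\ref{sec two} and~\ref{sec three}. Section~\ref{sec future} lists what remains open. The Appendix solves a one-parameter optimisation problem needed in Section~\ref{sec denoise}.

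\section{Notation and Background}\label{sec not}

\begin{point}
As in~\cite{noise}, $\QQ$ is the poset of non-negative rational numbers and $K$ is a field. All functors $F\colon\QQ^r\to\mathrm{Vect}_K$ are tame and compact, that is, finitely presented. The coordinates of the degrees in a presentation are its {\bf critical values}. We extend $F$ to $\RR^r$ using the same presentation, so that $F(v)=0$ if $v$ has a negative coordinate. A quotient such as $F(v)/F(u)$ always means the quotient by the image. We write $\one=(1,\ldots,1)$, and $F[w]\subset F$ denotes the subfunctor whose value at $v$ is the image of $F(v-w)\to F(v)$.

The {\bf rank} is the least number of generators. It is subadditive in exact sequences. It does not increase under quotients or under restriction to a product grid. For $r=1$ it is the number of bars, and it does not increase under passage to subfunctors either.
\end{point}

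\begin{point}\label{pt s}
A functor $F$ is {\bf standard noise} of size at most $t$ if $F[t\one]=0$. A morphism is a $\tau$-{\bf equivalence} if its kernel and cokernel are noise of sizes adding up to at most $\tau$. Functors $F$ and $G$ are $\delta$-{\bf close} if there is a diagram $F\leftarrow H\to G$ of an $\alpha$-equivalence and a $\beta$-equivalence with $\alpha+\beta\leq\delta$. The infimum of such $\delta$ is $d(F,G)$. Put
\[s_F(t):=\min\{\rank G\mid F[t\one]\subset G\subset F\}.\]
By~\cite[11.1]{noise}, $\fc(F)_t=\min_{t'<t}s_F(t')$ for $t>0$, while $\fc(F)_0=s_F(0)=\rank F$.

If all critical values are multiples of $\eta$, then $s_F$ is constant on each interval $[k\eta,(k+1)\eta)$, since degrees of generators can be rounded down. In particular $\fc(F)_t=s_F(t-\eta)$ when $t>0$ is a multiple of $\eta$ as well.
\end{point}

\begin{point}\label{pt close}
An $\alpha$-equivalence $H\to F$ has an inverse up to shift, $F\to H(-+\alpha\one)$. To define it, shift an element into the image, lift it, and shift again to remove the ambiguity. Hence, if $F$ and $G$ are $\delta$-close, there are morphisms
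\[F\to G(-+\alpha\one),\qquad G\to F(-+\beta\one),\qquad \alpha+\beta\leq\delta,\]
whose two compositions are the shifts by $(\alpha+\beta)\one$.

A {\bf feature counting function} is a non-increasing function $f\colon\QQ\to\mathbf N$. The distance $d(f,g)$ is the infimum of all $\delta$ such that $f_{t+\delta}\leq g_t$ and $g_{t+\delta}\leq f_t$ for every $t$.
\end{point}

\begin{point}
A {\bf $(c,C)$-estimate} is an algorithm which, given a presentation of $F$ and $t$ in $\QQ$, returns a number $f$ with
\[s_F(ct)\leq f\leq C\,s_F(t).\]
By~\ref{pt s}, such an algorithm also gives a number between $\fc(F)_{ct}$ and $C\fc(F)_t$. Conversely, an algorithm for the latter task gives a $(2c,C)$-estimate. Degrees are written in binary, and in our algorithms field operations have unit cost.
\end{point}

\section{A stable and computable count for $r=2$}\label{sec count}
In this section $r=2$. We count the generators that persist inside squares, and correct the result by counting bars in horizontal and vertical strips.

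\begin{Def}
Let $t\geq0$ and $\ell>0$ be rational. For $v$ in $\RR^2$, let $B_{t,\ell}(v)$ be the dimension of the image of
\[F(v-t\one)\longrightarrow F(v)/\bigl(F(v-\ell e_1)+F(v-\ell e_2)\bigr).\]
For $w$ in $\RR$, let $R_{t,\ell}(w)$ be the rank of the one-parameter functor that sends $a$ to the image of
\[F(a-t,w-t)\longrightarrow F(a,w)/F(a,w-\ell).\]
Define
\[\bx(F)_t:=\sup_{\ell}\frac1{\ell^2}\int_{\RR^2}B_{t,\ell}(v)\,dv,\qquad
\row(F)_t:=\sup_\ell\frac1\ell\int_\RR R_{t,\ell}(w)\,dw,\]
and define $\col(F)_t$ like $\row(F)_t$, with the coordinates exchanged. For rational $\epsilon>0$ put
\[\cnt^\epsilon(F)_t:=\Bigl\lfloor \bx(F)_t+\tfrac\epsilon2\bigl(\row(F)_t+\col(F)_t\bigr)\Bigr\rfloor .\]
\end{Def}

\begin{prop}\label{prop lower}
Let $f$ be one of $\bx$, $\row$, $\col$.
\begin{enumerate}
\item $f(F)_t\leq s_F(t)$.
\item If $F$ and $G$ are $\delta$-close, then $f(F)_{t+\delta}\leq f(G)_t$.
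\end{enumerate}
\end{prop}
\begin{proof}
(1): Let $F[t\one]\subset G\subset F$, with $G$ generated by $s_F(t)$ elements. The map defining $B_{t,\ell}(v)$ factors through $G(v)/(G(v-\ell e_1)+G(v-\ell e_2))$. This space is spanned by the generators with degree in $v-[0,\ell)^2$. Each generator therefore contributes at most $\ell^2$ to the integral. Likewise, the functor defining $R_{t,\ell}(w)$ is a subquotient of $G(-,w)/G(-,w-\ell)$. The latter is generated by the generators with second coordinate in $(w-\ell,w]$, so each generator contributes at most $\ell$.

(2): Use the morphisms of~\ref{pt close}. The map defining $B_{t+\delta,\ell}(v)$ for $F$ factors through the map defining $B_{t,\ell}(v-\beta\one)$ for $G$. In the same way, the functor defining $R_{t+\delta,\ell}(w)$ for $F$ is a subquotient of a translate of the one defining $R_{t,\ell}(w-\beta)$ for $G$. Now integrate.
\end{proof}

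The next proposition goes in the opposite direction.

\begin{prop}\label{prop upper}
For rational $t,\ell>0$,
\[s_F(\ell+3t)\leq\bx(F)_t+\frac{4t}{\ell}\bigl(\row(F)_t+\col(F)_t\bigr).\]
\end{prop}
\begin{proof}
Fix a rational $u$ in $[0,\ell)^2$ and call the points of $u+\ell\ZZ^2$ corners. Let $H\subset F$ be generated by the following elements.
\begin{itemize}
\item For each corner $c$, lifts to $F(c+t\one)$ of a basis of the image defining $B_{t,\ell}(c+t\one)$.
\item For each height $c_2$ of a corner, lifts to $F(-,c_2+3t)$ of minimal generators of the functor defining $R_{t,4t}(c_2+3t)$.
\item The corresponding elements for the vertical lines through the corners.
\end{itemize}
The average over $u$ of the number of these elements is at most the right side of the inequality. This number is a step function of $u$ with rational breakpoints, so some rational $u$ does at least as well as the average. It remains to show that $Q:=F/H$ satisfies $Q[(\ell+3t)\one]=0$.

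Let $c$ be a corner and $z$ an element of $Q(c+t\one)$. By the second family, $z$ agrees in degree $c+(2t,3t)$ with an element $z'$ of degree $c+(2t,-t)$. By the third family, $z'$ agrees in degree $c+(3t,0)$ with an element of degree $c+(-t,0)$. Consequently
\begin{equation}\label{eq same}
Q(c+t\one)\text{ and }Q(c)\text{ have the same image in }Q(c+3t\one).
\end{equation}

We claim that $Q(c)\to Q(c+3t\one)$ is zero for every corner $c$. This is clear if $c$ has a negative coordinate, and we proceed by induction on $c_1+c_2$. By the first family, the image in $Q(c+t\one)$ of an element of $Q(c)$ is a sum of elements coming from $Q(c'+t\one)$ for $c'=c-\ell e_1$ and $c'=c-\ell e_2$. By~\eqref{eq same} and induction, these vanish in degree $c'+3t\one\leq c+3t\one$. This proves the claim. Finally, for every $v$ there is a corner $c$ with $v\leq c\leq v+\ell\one$.
\end{proof}

\begin{thm}\label{thm main}
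For rational $\epsilon>0$, the function $\cnt^\epsilon(F)$ is a feature counting function, and:
\begin{enumerate}
\item $d(\cnt^\epsilon(F),\cnt^\epsilon(G))\leq d(F,G)$;
\item $s_F((3+8/\epsilon)t)\leq\cnt^\epsilon(F)_t\leq(1+\epsilon)s_F(t)$, and hence
\[\fc(F)_{(4+8/\epsilon)t}\leq\cnt^\epsilon(F)_t\leq(1+\epsilon)\fc(F)_t;\]
\item $\cnt^\epsilon(F)_t$ can be computed in polynomial time.
\end{enumerate}
\end{thm}
\begin{proof}
Monotonicity and (1) follow from~\ref{prop lower}(2), and the upper bound in (2) from~\ref{prop lower}(1). For $t>0$ the lower bound is~\ref{prop upper} with $\ell=8t/\epsilon$. For $t=0$ it holds because $\int B_{0,\ell}=\ell^2\rank F$ for small $\ell$. The statement about $\fc$ follows from~\ref{pt s}.

For (3), note that $B_{t,\ell}(v)$ depends only on the positions of the numbers $v_i$, $v_i-t$, $v_i-\ell$ among the critical values. There are polynomially many such patterns, and each needs one rank computation. The set of $v$ with a given pattern is a rectangle whose sides end at numbers of the form $p$, $p+t$ or $p+\ell$, with $p$ critical. The order of these numbers changes at polynomially many values of $\ell$. Between two such values, $\ell^{-2}\int B_{t,\ell}$ is a polynomial in $1/\ell$ of degree at most two with rational coefficients, so its supremum can be found exactly. The same argument applies to $\row$ and $\col$, with degree at most one.
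\end{proof}

\section{Denoising for $r=2$}\label{sec denoise}
We now construct subfunctors of nearly minimal rank. If stability of the output is not required, then a simpler recipe gives better constants, and the loss in scale can be made as small as we like.

\begin{thm}\label{thm denoise}
Given $F\colon\QQ^2\to\mathrm{Vect}_K$ and rational $t,\lambda>0$, one can find in polynomial time a subfunctor $H$ with
\[F[(1+\lambda)t\one]\subset H\subset F,\qquad \rank H\leq(1+2/\lambda)\,s_F(t).\]
\end{thm}
\begin{proof}
Put $\ell=\lambda t$. For $u$ in $[0,\ell)$ let $\Gamma_u=(u+\ell\ZZ)^2$, and let $H_u\subset F$ be generated by a minimal set of generators of the restriction of $F[t\one]$ to $\Gamma_u$. Rounding up to $\Gamma_u$ shows that $H_u$ contains $F[(t+\ell)\one]$. As a module on $\ZZ^2$, this restriction changes only when $u$ passes, modulo $\ell$, a number $p$ or $p+t$ with $p$ critical. We can thus find in polynomial time a rational $u$ for which its rank is least.

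Let $F[t\one]\subset G\subset F$, with $G$ generated by $N=s_F(t)$ elements. Then $G[t\one]\subset F[t\one]\subset G$ and $\rank G[t\one]\leq N$. The functor $G/G[t\one]$ is a quotient of the sum, over the degrees $b$ of the generators, of the L-shaped functors
\[L_b=K(b,-)/K(b+t\one,-).\]
Let $n_b(u)$ be the number of vertical lines of $\Gamma_u$ with first coordinate in $[b_1,b_1+t)$, plus the number of horizontal lines with second coordinate in $[b_2,b_2+t)$. Filter the restriction of $L_b$ to $\Gamma_u$ first by the rows of the part where $v_1\geq b_1+t$, from the top, and then by the remaining columns, from the right. There are $n_b(u)$ pieces, each of them cyclic and supported on one line. A subquotient of such a piece is again cyclic. So the restriction of $F[t\one]/G[t\one]$ has rank at most $\sum_bn_b(u)$, and that of $F[t\one]$ has rank at most $N+\sum_bn_b(u)$. The average of $n_b(u)$ over $u$ is $2t/\ell=2/\lambda$.
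\end{proof}

Rescaling the coordinates extends Theorems~\ref{thm main} and~\ref{thm denoise} to the noise in the direction of any ray with positive coordinates. For the remaining rays, the axes, no loss in rank is needed. For the ray through $e_2$, the role of $s_F$ is played by
\[s'_F(t):=\min\{\rank G\mid F[te_2]\subset G\subset F\},\]
again by~\cite[11.1]{noise}.

\begin{thm}\label{thm axis}
Given $F\colon\QQ^2\to\mathrm{Vect}_K$ and rational $t>0$, one can find in polynomial time a subfunctor $H$ with $F[10te_2]\subset H\subset F$ and $\rank H\leq s'_F(t)$.
\end{thm}
\begin{proof}
Restrict the first coordinate to the critical values, and regard the rows $M_i=F(-,it)$ as graded $K[x]$-modules, joined by maps $y\colon M_i\to M_{i+1}$. Let $G$ realise $N=s'_F(t)$ and let $G_i\subset M_i$ be its rows. Then $yM_i\subset G_{i+1}$. The numbers $n_i=\rank(G_i/yG_{i-1})$ add up to at most $N$.

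For $j\geq0$, the $j$-th window consists of the rows $4j-1,\ldots,4j+3$. While discussing one window we relabel its rows $0,\ldots,4$. Put $A=y^3M_0\subset M_3$. By Proposition~\ref{prop match} we can find a submodule $Y_j$ that minimises
\[D(Y)=\dim\frac{(Y\cap xM_3)+A}{xY+A}\qquad\text{subject to}\qquad y^2M_1\subset Y\subset yM_2 .\]
The choice of $Y_j$ does not use $G$. Put $\delta_j=n_1+n_2+n_3+n_4-\rank(G_4/y^4G_0)$.

We first show that $D(Y_j)\leq\delta_j$. The submodule $Y=yG_2$ is admissible. Replacing $A$ by its submodule $y^3G_0$ can only increase $D(Y)$, and turns it into the difference between $\rank(Y/y^3G_0)\leq n_1+n_2$ and the dimension of the image of $Y$ in $M_3/(xM_3+y^3G_0)$. Applying $y$ shows that this dimension is at least that of the image of $G_2$ in $G_4/(xG_4+y^4G_0)$. The latter is at least $\rank(G_4/y^4G_0)-n_3-n_4$, which gives the bound.

Next, $A\subset y^2G_1\subset Y_j\subset G_3$. The kernel of
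\[Y_j/(xY_j+y^2G_1)\longrightarrow G_3/(xG_3+y^2G_1)\]
is a subquotient of the space defining $D(Y_j)$. Therefore
\[\rank(Y_j/y^2G_1)+\rank(G_3/Y_j)\leq\rank(G_3/y^2G_1)+\delta_j\leq n_2+n_3+\delta_j .\]

Define the cost of a chain of modules to be the sum of the ranks of its cokernels. Omitting intermediate terms does not increase the cost. The chain $G_0\to G_1\to Y_j\to G_3\to G_4$ costs at most $n_1+\cdots+n_4+\delta_j$, whereas $G_0\to G_4$ costs $n_1+\cdots+n_4-\delta_j$. Choose the parity of $j$ for which $\sum\delta_j$ is smaller. Use the first chain in the windows of that parity and the second chain in the others. The concatenation starts at $0$ and costs at most $N$. Hence so does $0\to Y_j\to Y_{j+2}\to\cdots$, where $j\in\{0,1\}$ has the chosen parity.

The subfunctor $H$ generated by these $Y$'s thus has rank at most $N$. Any element of $F$ reaches row $1$ of a chosen window after a vertical shift of at most $8t$, and it lies in $H$ two rows later. The algorithm tries both parities. The cokernel of $Y_{j-2}\to Y_j$ vanishes unless a critical height lies in one of the windows $j-2$, $j-1$, $j$, so only polynomially many windows need to be examined.
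\end{proof}

\section{A lower bound for $r=2$}\label{sec two}
In this section and the next, $K$ is a fixed finite field or the field of rational numbers. Both reductions use the following construction. Place finitely many subspaces of a vector space $U$ at points of $\QQ^r$, some as {\bf generators} and some as {\bf relations}. Let $X(v)$ and $R(v)$ be the sums of the generators and of the relations placed at points $\leq v$. Then
\[F(v):=(X(v)+R(v))/R(v)\]
is a tame and compact functor. For fixed $r$, a presentation of it can be computed in polynomial time.

\begin{thm}\label{thm two}
For $r=2$ and $1\leq c<3/2$ there is no polynomial time $(c,1)$-estimate, unless $\mathrm P=\mathrm{NP}$.
\end{thm}
\begin{proof}
Yu, Hoogeveen and Lenstra~\cite{YHL} proved that the following problem is NP-complete. Given integers $u_1,\ldots,u_k,e$ with $\sum u_j+k(k+1)=ke$, are there permutations $\lambda,\mu$ of $\{1,\ldots,k\}$ with $u_j+\lambda(j)+\mu(j)=e$ for all $j$?

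Let $I$ be the set of triples $(j,l,m)$ in $\{1,\ldots,k\}^3$ with $u_j+l+m=e$. Let $f_1,\ldots,f_4$ be the functions $j$, $k+1-j$, $l$, $m$ on $I$. We may assume that they take all the values $1,\ldots,k$. Let $U$ have basis $I$. For $1\leq\nu\leq4$ and $1\leq i\leq k$, choose a basis vector $g_{\nu,i}$ with $f_\nu=i$. Let $W_{\nu,i}$ be spanned by the basis vectors with $f_\nu<i$ and the differences of basis vectors with $f_\nu=i$. Put
\begin{align*}
a_{1,i}&=(i+4,3),& a_{2,i}&=(k+i+4,2),\\
a_{3,i}&=(3,i+4),& a_{4,i}&=(2,k+i+4).
\end{align*}
As generators place $U$ at $(2,2)$ and $g_{\nu,i}$ at $a_{\nu,i}-(2,2)$. As relations place $U$ at $(4,4)$ and $W_{\nu,i}$ at $a_{\nu,i}$. Note that $R(a_{\nu,i})=W_{\nu,i}$.

If the permutations exist, the corresponding $k$ basis vectors, taken in degree $(2,2)$, generate a subfunctor containing $F[2\cdot\one]$. So $s_F(2)\leq k$.

Conversely, suppose $s_F(2)\leq k$, and let $H\subset U$ be spanned by lifts of the generators of an optimal subfunctor. Then $g_{\nu,i}\in H+W_{\nu,i}$ for all $\nu,i$. Hence $H$ contains $i$ independent vectors supported in $\{f_\nu\leq i\}$. Order $I$, and let $P$ be the set of leading positions of non-zero vectors of $H$. Then $|P|=\dim H\leq k$ and $|P\cap\{f_\nu\leq i\}|\geq i$. It follows that $|P|=k$ and $\sum_Pf_\nu\leq k(k+1)/2$, with equality only if $f_\nu$ is bijective on $P$. Since $f_1+f_2=k+1$, the function $f_1$ is bijective on $P$. Then $\sum_P(f_3+f_4)=ke-\sum u_j=k(k+1)$, so $f_3$ and $f_4$ are bijective as well. This gives the permutations.

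By~\ref{pt s}, $s_F(2c)=s_F(2)$. A $(c,1)$-estimate therefore decides the problem.
\end{proof}

\section{Three or more parameters}\label{sec three}
Here we prove that no constant factors can be achieved when $r\geq3$. We stack many hitting set instances into a tree, and then lay the tree out in $\QQ^3$, using the third coordinate for the levels.

\begin{point}\label{pt hs}
{\bf Hitting sets.} We use Trevisan's theorem on set cover with sets of bounded size~\cite{Trevisan}, in its dual gap form. For every $\gamma$ there are a constant $D$ and a polynomial time algorithm with the following property. It turns a Boolean formula $\varphi$ into a number $\tau\geq1$ and a hypergraph in which each vertex lies in at most $D$ edges. If $\varphi$ is satisfiable, then some set of at most $\tau$ vertices meets every edge. Otherwise every such set has more than $\gamma\tau$ vertices.

By adding isolated vertices we arrange that there are $n\geq\gamma\tau$ vertices. We may also assume that there are at most $D\tau$ edges, since otherwise $\varphi$ is visibly unsatisfiable and the reduction can output a fixed negative instance.
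\end{point}

If each vertex is simply replaced by a vector space, then generic subspaces can imitate a fractional hitting set, and the gap disappears. Subspace designs prevent this. A {\bf $(q,\Delta)$-design} is a family of $q$-dimensional subspaces $V_1,\ldots,V_\Delta$ of $K^{3q}$ such that
\[\sum_a\dim(H\cap V_a)\leq4\dim H\qquad\text{whenever }\dim H\leq q.\]
The next proposition is known~\cite{GX,GK}. We include the short proof for our parameters.

\begin{prop}\label{prop design}
Over the rational numbers a $(q,\Delta)$-design can be constructed in time polynomial in $q$ and $\Delta$. Over a finite field there is a randomised construction that fails with probability at most $2\Delta^42^{-q}$.
\end{prop}
\begin{proof}
Let $\dim H=s\leq q$. Over the rational numbers, identify $K^{3q}$ with the polynomials of degree less than $3q$, and let $V_a$ consist of the multiples of $(X-a)^{2q}$. The Wronskian of a basis of $H$ is non-zero and has degree at most $3qs$. It vanishes at $a$ to order at least $q\dim(H\cap V_a)$. This proves the inequality.

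Over a finite field, let $V_a$ be a $q$-dimensional subspace of the kernel of a random linear map $K^{3q}\to K^{2q}$, chosen independently for each $a$. The probability that $\dim(H\cap V_a)\geq d$ is at most $|K|^{sd-2qd}\leq|K|^{-qd}$. There are at most $|K|^{3qs}$ spaces $H$, and at most $\Delta^{4s}$ sequences $(d_a)$ with sum $4s$. So the probability of failure is at most $\sum_{s\geq1}(\Delta^4|K|^{-q})^s$, which implies the bound.
\end{proof}

\begin{Def}
A {\bf tree of subquotients} of depth $j$ in a vector space $U$ is a rooted tree, with all leaves at distance $j$ from the root, together with subspaces $R_p\subset X_p\subset U$ for each node $p$. We require that $R_p=0$ and $X_p=U$ at the root, and that $R_p\subset R_{p'}\subset X_{p'}\subset X_p$ whenever $p'$ is a child of $p$.

A {\bf choice} is a family of subspaces $H_p\subset X_p$, and its {\bf cost} is $\sum_p\dim H_p$. A choice is {\bf strong} if $X_{p'}\subset H_p+R_{p'}$ whenever $p'$ is a child of $p$. It is {\bf weak} if $X_l\subset R_l+\sum_pH_p$ for every leaf $l$, where $p$ runs over the ancestors of $l$. A node counts as its own ancestor.
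\end{Def}

\begin{prop}\label{prop tree}
Fix integers $j\geq0$ and $C\geq1$. From a formula $\varphi$ one can construct in polynomial time a tree of subquotients of depth $j$ in a space $U$, and an integer $b$, with $|\varphi|\leq b\leq\dim U$, such that:
\begin{enumerate}
\item if $\varphi$ is satisfiable, then there is a strong choice of cost at most $b/C$;
\item if $\varphi$ is not satisfiable, then every weak choice has cost at least $b$.
\end{enumerate}
Over a finite field the construction is randomised. Then (1) always holds, and (2) holds with probability tending to $1$ as the length $|\varphi|$ grows.
\end{prop}
\begin{proof}
For $j=0$ take a single node, $U=K^{|\varphi|}$ and $b=|\varphi|$.

For the inductive step, apply~\ref{pt hs} with $\gamma=8C$ to obtain $D$, $\tau$ and a hypergraph on $\{1,\ldots,n\}$. Apply the inductive hypothesis with $5D$ in place of $C$. This gives a tree of depth $j-1$ in a space $U'$ of dimension $q$, and a number $b'\leq q$. Put
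\[E=\lceil4q/b'\rceil\leq5q/b',\qquad b=\gamma\tau q/2,\qquad U=U_1\oplus\cdots\oplus U_n,\qquad U_i=K^{3q}.\]
Then $|\varphi|\leq b\leq\dim U$.

A position is a pair $a=(e,k)$, where $e$ is an edge and $1\leq k\leq E$. A vertex $i$ occurs in at most $DE$ positions. Assign to these positions different members $V_{i,a}\subset U_i$ of a $(q,DE)$-design. Since $DE\leq5Dq$ and $q\geq|\varphi|$, the probability of failure in~\ref{prop design} tends to $0$. For $a=(e,k)$ put $X_a=\bigoplus_{i\in e}V_{i,a}$, and choose a map $\sigma_a\colon X_a\to U'$ that is an isomorphism on each summand. Below a new root attach, for every position $a$, a copy of the smaller tree with all its subspaces replaced by their preimages under $\sigma_a$. As $j$ is fixed, the result has polynomial size.

(1): At the root take the sum of the $U_i$ over a hitting set of size at most $\tau$. Its intersection with each $X_a$ maps onto $U'$. In each copy take lifts of a strong choice of cost at most $b'/5D$. This is a strong choice, and its cost is at most
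\[3q\tau+D\tau\cdot E\cdot\frac{b'}{5D}\leq4q\tau=b/C .\]

(2): Suppose that a weak choice has cost less than $b$. Let $H$ be its subspace at the root and $c_a$ its cost on the copy at $a$. All the subspaces of that copy lie in $X_a$. By the modular law we may replace $H$ by $H\cap X_a$ in the conditions at the leaves of that copy. Applying $\sigma_a$ then gives a weak choice for the smaller tree. Hence
\begin{equation}\label{eq copy}
\dim(H\cap X_a)+c_a\geq b'.
\end{equation}

Let $H_i\subset U_i$ be the projection of $H\cap(U_1\oplus\cdots\oplus U_i)$. Then $\sum_i\dim H_i=\dim H$. Filtering $H\cap X_a$ in the same way gives
\[\dim(H\cap X_a)\leq\sum_{i\in e}\dim(H_i\cap V_{i,a}).\]
Call $i$ heavy if $\dim H_i>q$. There are fewer than $b/q=\gamma\tau/2$ heavy vertices. So more than $\gamma\tau/2$ edges contain no heavy vertex, because adding one vertex from each of them to the heavy ones produces a hitting set. Sum~\eqref{eq copy} over all positions belonging to these edges, and apply the design inequality to each $H_i$ with $i$ not heavy. We obtain
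\[4b\leq\frac{\gamma\tau}{2}\,E\,b'\leq4\dim H+\sum_ac_a<4b,\]
a contradiction.
\end{proof}

\begin{thm}\label{thm three}
Let $r\geq3$ and $c,C\geq1$. Over the rational numbers there is no polynomial time $(c,C)$-estimate unless $\mathrm P=\mathrm{NP}$. Over a fixed finite field there is none unless $\mathrm{ZPP}=\mathrm{NP}$.
\end{thm}
\begin{proof}
We may assume that $c$ and $C$ are integers. First let $r=3$. Apply~\ref{prop tree} with depth $c$ and constant $3C$, and assume, as we may, that $b\geq3C$. Put $k=\dim U$. Join $k$ copies of the tree below a new root $o$ with $X_o=U$ and $R_o=0$.

Number the leaves $1,\ldots,L$ so that the leaves below each node form an interval. Let $p$ be a node with interval $[i,i']$, at distance $h(p)$ from its leaves. Put
\[\pi(p)=(c+1)\,(i,\,L-i'),\qquad \deg p=(\pi(p),h(p)).\]
If $p$ is an ancestor of $p'$, then $\pi(p)\leq\pi(p')$. If $l$ is a leaf, then
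\begin{equation}\label{eq anc}
\pi(p)\leq\pi(l)+(c,c)\iff p\text{ is an ancestor of }l .
\end{equation}
Define $F$ as in Section~\ref{sec two}, placing $X_p$ as a generator at $\deg p$ and $R_p$ as a relation at $(\pi(p),0)$.

Suppose that $\varphi$ is satisfiable. Take $H_o=U$ and a strong choice of cost at most $b/3C$ in each copy. Let $G$ be generated by the spaces $H_p$ in the degrees $\deg p$. If $p'$ is a child of $p$, then $\deg p\leq\deg p'+e_3$ and $X_{p'}\subset H_p+R_{p'}$. So $G$ contains $F[\one]$, and
\[s_F(1)\leq k+\frac{kb}{3C}\leq\frac{2kb}{3C}.\]

Suppose that $\varphi$ is not satisfiable, and let $F[c\one]\subset G\subset F$. Consider a member of a minimal generating set of $G$ whose degree $v$ satisfies $v\leq\deg l+c\one$ for some leaf $l$. By~\eqref{eq anc}, the nodes with degree $\leq v$ are ancestors of $l$. They differ from $o$, because $v_3\leq c<h(o)$. Hence $X(v)=X_p$, where $p$ is the highest of these nodes, and $p$ depends only on $v$. Lift the generator to $X_p$. For each node $p$, let $H_p$ be the span of the lifts assigned to it.

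For any leaf $l$ we have $R(\deg l+c\one)=R_l$ by~\eqref{eq anc}, and $G(\deg l+c\one)$ contains the image of $X_l$. Moreover, the generators of degree at most $\deg l+c\one$ have been assigned to ancestors of $l$. So the $H_p$ form a weak choice in each of the $k$ copies, and
\[s_F(c)\geq kb .\]

A $(c,C)$-estimate at $t=1$ returns at most $2kb/3$ in the first case and at least $kb$ in the second. It therefore decides satisfiability. Over a finite field the procedure can err only on unsatisfiable formulas. This gives $\mathrm{NP}\subset\mathrm{coRP}$, and hence $\mathrm{NP}=\mathrm{ZPP}$.

For $r>3$, compose $F$ with the projection $\QQ^r\to\QQ^3$. This does not change $s_F$. Indeed, subfunctors can be pulled back along the projection, and they can be restricted to a slice on which the additional coordinates are large.
\end{proof}

\section{Future Directions}\label{sec future}

\begin{point}
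For $r=2$ and the standard noise, we do not know whether a polynomial time $(c,1)$-estimate exists for some constant $c$. The proof of Theorem~\ref{thm axis} uses that the rows of $F$ and of an optimal subfunctor map into each other without a horizontal shift. For the standard noise this fails, and we have not found a substitute.
\end{point}

\begin{point}
The only randomness in Theorem~\ref{thm three} lies in Proposition~\ref{prop design}. An explicit design with these parameters over a fixed finite field would replace $\mathrm{ZPP}$ by $\mathrm P$. See~\cite{GRSZ} for recent work on explicit designs over small fields.
\end{point}

\section{Appendix: a matching problem for $r=1$}
This appendix supplies the optimisation step of Theorem~\ref{thm axis}. There it is applied to $V=yM_2/A$ and $U=y^2M_1/A$, with $Z$ the kernel of $V\to M_3/(xM_3+A)$.

\begin{prop}\label{prop match}
Let $V$ be a finitely generated graded $K[x]$-module, given degreewise. Let $U$ and $Z$ be graded submodules with $xV\subset Z$. One can find in polynomial time a graded submodule $Y$, with $U\subset Y\subset V$, that minimises
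\[D(Y)=\dim\,(Y\cap Z)/xY=\rank Y-\dim\,(Y+Z)/Z .\]
\end{prop}
\begin{proof}
Every admissible $Y$ has $xU\subset xY$. Dividing by $xU$, we may assume that $xU=0$. Decompose the sequence
\[\cdots\to Z(d)\hookrightarrow V(d)\twoheadrightarrow V(d)/U(d)\xrightarrow{\ x\ }Z(d+1)\hookrightarrow\cdots\]
into intervals. This decomposes $V$ into bars. Call a bar \emph{bad} if its interval starts at some $Z(d)$, and \emph{good} otherwise. Call it \emph{marked} if its interval ends at some $V(d)$. Then $U$ is spanned by the last elements of the marked bars, and $Z$ is spanned by $xV$ and the first elements of the bad bars. We write $\gamma\subset\beta$ for inclusion of intervals.

Join a bad marked bar $\beta$ to a good unmarked bar $\gamma$ if $\gamma\subset\beta$. Take a maximum matching in this graph, and let $m$ be the number of bad marked bars it leaves unmatched. Let $Y$ be generated by:
\begin{itemize}
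\item the first element of each good marked bar;
\item for each matched pair $(\beta,\gamma)$, the sum of the first element of $\gamma$ and the element of $\beta$ of the same degree;
\item the last element of each unmatched bad marked bar.
\end{itemize}
In a matched pair, $\gamma$ ends in a lower degree than $\beta$, so $Y$ contains $U$. The generators of the first two kinds are independent modulo $Z$. Hence $D(Y)\leq m$.

It remains to show that $D(Y)\geq m$ for every admissible $Y$. By K\"onig's theorem there is a set $S$ of bad marked bars with exactly $|S|-m$ neighbours. Let $T$ be the set of all bars contained in a member of $S$. Let $U'$ be spanned by the last elements of the marked bars in $T$.

Lift a basis of $U'$ to a minimal free cover of $Y$ and apply the Smith normal form. This shows that $U'$ lies in a submodule $Y'$ generated by at most $\dim U'$ members of a minimal generating set of $Y$. Since $Y'/xY'$ embeds in $Y/xY$, we have $D(Y)\geq D(Y')$. Since $xU'=0$, the module $Y'$ is a sum of exactly $\dim U'$ finite bars whose last elements span $U'$.

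Let $z$ be the first element of one of these bars, and let $x^kz\in U'$ be its last element. Suppose that the first element of a good bar $\gamma$ of $V$ occurs in $z$. Either $\gamma$ occurs in $x^kz$, or it ends in a lower degree. In the second case it is contained in every bar occurring in $x^kz$. In both cases $\gamma$ belongs to $T$. Thus $\dim(Y'+Z)/Z$ is at most the number of good bars in $T$, and
\begin{align*}
D(Y')&\geq\#\{\text{marked bars in }T\}-\#\{\text{good bars in }T\}\\
&=\#\{\text{bad marked bars in }T\}-\#\{\text{good unmarked bars in }T\}\\
&\geq|S|-(|S|-m)=m.\qedhere
\end{align*}
\end{proof}

\end{document}
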